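# Arc-transitivity, valency and growth of digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möller, Potočnik and Seifter constructed sharply $k$-arc-transitive digraphs of polynomial growth of degree $k+1$, and asked whether $k$ is bounded in terms of the growth degree $d\ge 2$. We prove the optimal bound $k\le d$ and determine all possible parameters. A connected sharply $k$-arc-transitive digraph of valency $q\ge2$ and growth degree $d\ge2$ exists if and only if $d\ge k(p-1)$, where $p$ is the least prime divisor of $q$. We identify the digraphs with $k=d$ up to finite blocks, and deduce a diameter bound with optimal exponent for finite $k$-arc-transitive digraphs.

## 1. Introduction

All digraphs are locally finite, and every vertex is assumed to have an in-neighbour and an out-neighbour. We write $V$ for the vertex set, and $\mathrm{in}(v)$, $\mathrm{out}(v)$ for the two neighbourhoods of $v$. Connectedness, distance, diameter and growth refer to the underlying undirected graph. A connected vertex-transitive digraph has *growth degree* $d$ if its balls of radius $r$ have $\Theta(r^d)$ vertices.

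A *$k$-arc* is a directed walk $(v_0,\dots,v_k)$. A digraph is *$k$-arc-transitive* if its automorphism group is transitive on $k$-arcs. It is then $j$-arc-transitive for $0\le j\le k$, and its *valency* is $|\mathrm{out}(v)|$. It is *sharply* $k$-arc-transitive if, in addition, it is not $(k+1)$-arc-transitive. Throughout, $k\ge1$. A digraph has *Property Z* if it has a *height function*, that is, a map $\varphi:V\to\mathbb Z$ that increases by $1$ along every arc.

### Previous results

Seifter [Se1] showed that an undirected graph of polynomial growth and valency at least $3$ is at most $7$-arc-transitive. Digraphs behave differently. Praeger [Pr] constructed finite sharply $k$-arc-transitive digraphs for all $k$. Möller, Potočnik and Seifter [MPS] gave a general construction of sharply $k$-arc-transitive digraphs, which yields:

* two-ended examples (growth degree $1$) of every valency $q\ge2$;
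* a one-ended example $P_k=\mathbb Z(\Theta_\infty,k)$ of valency $2$ and growth degree $k+1$.

The digraph $P_k$ has vertex set $\mathbb Z\times\mathbb Z^k$ and arcs from $(i,y)$ to $(i+1,y)$ and $(i+1,y+e_i)$. Here the standard basis vectors $e_i$ are indexed modulo $k$.

Ding and Wu [DW] recently determined the automorphism groups and the arc-transitivity of finite versions of this construction, under a connectivity hypothesis.

In the other direction, Seifter [Se2, p. 1532] observed, using work of Möller [Mö], that a digraph of growth degree $d\ge2$ cannot be $k$-arc-transitive for all $k$. The Problem in [MPS, §4.2] asks whether, for $d\ge2$, there is a function $f$ with $k<f(d)$. To my knowledge this has remained open.

### New results

**Theorem 1.** *Let $k\ge1$, $q\ge2$ and $d\ge2$ be integers, and let $p$ be the least prime divisor of $q$. The following are equivalent.*

1. *There is a connected $k$-arc-transitive digraph of valency $q$ and growth degree $d$.*
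2. *There is a connected sharply $k$-arc-transitive digraph of valency $q$ and growth degree $d$.*
3. $d\ge k(p-1)$.

*If Property Z is also required, the least $d\ge2$ for which (1) holds, and likewise (2), is $k(p-1)+1$.*

Valency $1$ cannot occur when $d\ge2$ (Proposition 4). So $k\le d$ always, and the Problem has a positive answer with optimal function $f(d)=d+1$. Since [MPS] covers $d=1$, all triples $(k,q,d)$ with $q\ge2$ and $d\ge1$ are now decided.

The case $k=d$ is rigid. For $Z=\mathbb Z$ or $\mathbb Z/k$, let $Y_k(Z)$ be the digraph on $Z\times\mathbb Z^k$ with arcs
$$(i,x)\to(i+1,\ x\pm e_i).$$
Let $M_k$ be the component of $(0,0)$ in $Y_k(\mathbb Z/k)$. It is $k$-arc-transitive of growth degree $k$ (Section 4). For example, $M_2$ is the square grid oriented so that every face is a directed cycle.

**Theorem 2.** *Let $\Gamma$ be a connected $k$-arc-transitive digraph of growth degree $d\ge2$.*

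*(a) If $d=k$, then $V$ has an $\mathrm{Aut}(\Gamma)$-invariant partition into finite blocks whose quotient digraph is isomorphic to $M_k$.*

*(b) If $\Gamma$ has Property Z and $d=k+1$, the same holds with $P_k$ in place of $M_k$.*

The *period* of a finite digraph is the greatest common divisor of the lengths of its directed cycles.

**Theorem 3.** *For every integer $\nu\ge1$ there is a constant $C_\nu$ with the following property. Let $\Gamma$ be a finite connected $k$-arc-transitive digraph of valency $q\ge2$ and period $m$, and let $p$ be the least prime divisor of $q$. If $k(p-1)\ge\nu$, then*
$$\operatorname{diam}\Gamma\le C_\nu\max\{m,\ |V|^{1/\nu}\}.$$
*For every $k$ and $q$, the resulting exponent $1/(k(p-1))$ is best possible.*

The term $m$ is needed: replacing each vertex of a directed $m$-cycle by $q$ copies gives a $k$-arc-transitive digraph whenever $m>k$. Our proof does not give an explicit $C_\nu$.

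## 2. An equivariant map to affine space

We use three standard results.

* **Trofimov's theorem** [Tr]. A connected locally finite vertex-transitive graph of polynomial growth has an automorphism-invariant partition into finite blocks such that the group induced on the set of blocks is finitely generated and virtually nilpotent, and has finite point stabilisers. These properties pass to every vertex-transitive subgroup.
* **The Bass–Guivarc'h formula** [Ba, Gu]. A finitely generated nilpotent group with lower central series $(\gamma_i)$ has growth degree $\sum_i i\cdot\operatorname{rank}(\gamma_i/\gamma_{i+1})$.
* **The Švarc–Milnor lemma.** A group acting on a connected locally finite graph with finite stabilisers and finitely many orbits has the same growth type as the graph.

For a connected vertex-transitive digraph $\Gamma$, put $G=\mathrm{Aut}(\Gamma)$, acting on the left. If $\Gamma$ has Property Z, put $\varepsilon=1$ and fix a height function $\varphi$. It is unique up to an additive constant, so $\chi(g)=\varphi(gv)-\varphi(v)$ is independent of $v$ and defines a surjective homomorphism $\chi:G\to\mathbb Z$. If $\Gamma$ does not have Property Z, put $\varepsilon=0$, $\varphi=0$ and $\chi=0$.

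**Proposition 4.** *Let $\Gamma$ be a connected $1$-arc-transitive digraph of growth degree $d>\varepsilon$. There are an affine action of $G$ on a rational vector space $E$ and an equivariant map $f:V\to E$ such that:*

*(i) the linear parts of the elements of $G$ form a finite group;*

*(ii) for every vertex $v$, the map $f$ is non-constant on $\mathrm{out}(v)$;*

*(iii) $\dim E\le d-\varepsilon$, and if equality holds then $v\mapsto(\varphi(v),f(v))$ has finite fibres.*

*Proof.* **Step 1: a lattice.** Let $K$ be the kernel of the action of $G$ on Trofimov's blocks. Then $K$ has finite orbits on $V$, and each vertex stabiliser $G_v$ has finite image in $G/K$. There is a normal subgroup $N\ge K$ of finite index in $G$ such that $\bar N=N/K$ is finitely generated, torsion-free and nilpotent, of growth degree $d$.

Let $\tau:N\to\mathbb Z^b$ be the map onto the abelianisation of $\bar N$ modulo torsion. Its kernel is normal in $G$. The Bass–Guivarc'h formula gives $1\le b\le d$, and also the following two facts.

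* If $b=d$, then $[\bar N,\bar N]$ is finite, hence trivial, so $\ker\tau=K$.
* If $b=1$, then $d=1$. Indeed, $\gamma_2/\gamma_3$ is a quotient of $\bigwedge^2(\gamma_1/\gamma_2)$, and $\gamma_{i+1}/\gamma_{i+2}$ is a quotient of $(\gamma_i/\gamma_{i+1})\otimes(\gamma_1/\gamma_2)$. So all lower central factors of $\bar N$ after the first are finite.

**Step 2: an affine action.** We use the classical averaging argument for crystallographic groups. Define $\rho:G\to\mathrm{GL}_b(\mathbb Z)$ by $\rho(g)\tau(h)=\tau(ghg^{-1})$. It is trivial on $N$, so its image is finite.

Using coset representatives, choose $\beta:G\to\mathbb Z^b$ with $\beta(hx)=\tau(h)+\beta(x)$ for all $h\in N$ and $x\in G$. For fixed $g$, the vector $\beta(gx)-\rho(g)\beta(x)$ depends only on the coset $Nx$. Let $c(g)\in\mathbb Q^b$ be its average over all cosets. Then
$$c(gg')=c(g)+\rho(g)c(g'),\qquad c|_N=\tau.$$
Hence $g\cdot x=\rho(g)x+c(g)$ is an affine action of $G$ on $\mathbb Q^b$, in which $h\in N$ acts as translation by $\tau(h)$. In particular $K$ acts trivially.

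Each $G_v$ therefore acts through a finite group, and fixes the barycentre of any of its orbits. So its fixed set $F_v$ is a nonempty affine subspace. Also $F_{gv}=gF_v$.

**Step 3: the map.** Fix an arc $(v,w)$. We claim that $F_w\not\subseteq F_v$.

Suppose otherwise. The two subspaces have the same dimension, so they are equal. By arc-transitivity and connectedness, all vertex stabilisers have the same fixed set. This subspace is invariant under translation by $\mathbb Z^b$, so it is all of $\mathbb Q^b$. Thus $G_v$ acts trivially.

Choose $a\in G$ with $av=w$. The orbit of $v$ under $\langle G_v,a\rangle$ contains $\mathrm{out}(v)=G_vav$ and $\mathrm{in}(v)=G_va^{-1}v$. It is therefore closed under taking neighbours, so it equals $V$, and $G=\langle G_v,a\rangle$. The image of $G$ in the affine group is thus cyclic, generated by the image of $a$. It contains $\mathbb Z^b$, so it is infinite cyclic and $b=1$, whence $d=1$.

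We also obtain a homomorphism $\chi':G\to\mathbb Z$ with $\chi'(G_v)=0$ and $\chi'(a)=1$. Every arc has the form $(gv,gav)$, so $gv\mapsto\chi'(g)$ is a height function. Hence $d=\varepsilon=1$, contrary to hypothesis. This proves the claim.

Choose $x\in F_w\setminus F_v$ and put $f_0(gw)=g\cdot x$. This is a well-defined equivariant map $V\to\mathbb Q^b$. As $G_v$ moves $x$, the map $f_0$ is non-constant on $\mathrm{out}(v)$, and hence on every out-neighbourhood.

**Step 4: removing the height direction.** Suppose $\varepsilon=1$. The homomorphism $\chi$ vanishes on $K$, because $K$ has finite orbits. So $\chi|_N=\lambda\circ\tau$ for some linear form $\lambda$ on $\mathbb Q^b$. This form is nonzero because $N$ has finite index, and it is $\rho(G)$-invariant because $\chi$ is invariant under conjugation. Averaging over $\rho(G)$ gives a $\rho(G)$-fixed vector $u$ with $\lambda(u)\ne0$. If $\varepsilon=0$, put $\lambda=0$ and $u=0$. In both cases,
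$$\mathbb Qu\cap\ker\lambda=0.\tag{1}$$

Let $E=\mathbb Q^b/\mathbb Qu$ with the induced action, and let $f$ be induced by $f_0$. Then (i) holds, and $\dim E=b-\varepsilon\le d-\varepsilon$. Two points of $f_0(\mathrm{out}(v))$ lie in one orbit of $G_v$, which fixes $f_0(v)$. So their difference has the form $\rho(g)y-y\in\ker\lambda$. By (1), distinct such points remain distinct in $E$. This proves (ii).

Finally suppose $b=d$. The fibre of $(\varphi,f)$ through $v$ is the orbit $Sv$, where
$$S=\{g\in G:\chi(g)=0,\ g\cdot f(v)=f(v)\}.$$
For $h\in S\cap N$ we have $\tau(h)\in\mathbb Qu\cap\ker\lambda=0$, so $h\in K$. Thus $S\cap K$ has finite index in $S$, and $Sv$ is finite. ∎

## 3. The lower bound

The following fact is classical; it also underlies Minkowski's bound for finite rational matrix groups.

**Lemma 5.** *Let $\ell$ be a prime and let $Q$ be a finite $\ell$-group acting affinely on a finite-dimensional rational vector space. Then $\mathrm{Fix}(Q)$ is a nonempty affine subspace whose codimension is divisible by $\ell-1$.*

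*Proof.* Take the barycentre of an orbit as the origin. By Maschke's theorem it suffices to show that $\ell-1$ divides the dimension of each nontrivial irreducible $\mathbb QQ$-module $U$. The image of $Q$ in $\mathrm{GL}(U)$ has a central element $z$ of order $\ell$. Its fixed space is a proper submodule, hence zero. So $1+z+\dots+z^{\ell-1}=0$ on $U$. This makes $U$ a vector space over the $\ell$-th cyclotomic field, which has degree $\ell-1$. ∎

**Proposition 6.** *Let $\Gamma$ be a connected $k$-arc-transitive digraph of valency $q\ge2$ and growth degree $d\ge1$, and let $p$ be the least prime divisor of $q$. Then either $d=1$ and $\Gamma$ has Property Z, or*
$$d\ge k(p-1)+\varepsilon.$$

*Proof.* Assume the first alternative fails, so that $d>\varepsilon$. Take $E$ and $f$ from Proposition 4. The set $f(\mathrm{out}(v))$ is an equivariant image of a transitive $G_v$-set of size $q$. So its size $q'$ divides $q$. This size is independent of $v$, and $q'>1$. Let $\ell$ be a prime divisor of $q'$; then $\ell\ge p$.

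Fix a $k$-arc $(v_0,\dots,v_k)$. Let $H_i$ be the group of affine maps of $E$ induced by the pointwise stabiliser $G_{v_0,\dots,v_i}$. These groups fix $f(v_0)$, so they are finite by (i). They satisfy $H_0\ge\dots\ge H_k$. For $i<k$, the group $G_{v_0,\dots,v_i}$ is transitive on $\mathrm{out}(v_i)$. Hence the $H_i$-orbit of $f(v_{i+1})$ has size $q'$.

Starting with $H_k$ and enlarging successively, choose Sylow $\ell$-subgroups $Q_i\le H_i$ with
$$Q_0\ge Q_1\ge\dots\ge Q_k.$$
For $i<k$, the point $f(v_{i+1})$ is fixed by $Q_{i+1}$. It is not fixed by $Q_i$, since otherwise its $H_i$-orbit would have size prime to $\ell$. Therefore
$$\mathrm{Fix}(Q_0)\subsetneq\mathrm{Fix}(Q_1)\subsetneq\dots\subsetneq\mathrm{Fix}(Q_k).$$
By Lemma 5, each inclusion raises the dimension by at least $\ell-1$. Thus
$$k(p-1)\le k(\ell-1)\le\dim E\le d-\varepsilon.\tag{2}$$
∎

## 4. Constructions and the proof of Theorem 1

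We follow the idea in [Pr] and [MPS] of changing coordinates in cyclic order. Our coordinates lie in a cyclotomic ring, and we add a central extension of Heisenberg type to obtain every growth degree.

**Proposition 7.** *Let $p$ be a prime divisor of $q$. Let $s\ge1$, $0\le j\le(p-1)/2$ and $\delta\in\{0,1\}$ be integers. There is a connected $s$-arc-transitive digraph with in- and out-valency $q$ and growth degree*
$$s(p-1)+2j+\delta.$$
*It has no loops or pairs of opposite arcs, and it has Property Z if $\delta=1$.*

*Proof.* **The group.** Let $\zeta$ be a primitive complex $p$-th root of unity. Put $\mu=\langle\zeta\rangle$ and $R=\mathbb Z[\zeta]\cong\mathbb Z^{p-1}$. We need a bi-additive alternating map $\omega:R\times R\to\mathbb Z^j$ whose values generate a subgroup of finite index, and which satisfies $\omega(\zeta x,\zeta y)=\omega(x,y)$.

For $j=0$, take $\omega=0$. Otherwise $p$ is odd, and $R^-=\{z\in R:\bar z=-z\}$ is free abelian of rank $(p-1)/2$. Compose the map $(x,y)\mapsto x\bar y-\bar xy\in R^-$ with a surjective homomorphism $R^-\to\mathbb Z^j$. The first map sends $(z,1)$ to $2z$ for $z\in R^-$, so the finite-index condition holds.

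Index the coordinates of $R^s$ modulo $s$, and put $\Omega(x,y)=\sum_i\omega(x_i,y_i)$. Let $H=R^s\times\mathbb Z^j$ with multiplication
$$(x,z)(x',z')=(x+x',\ z+z'+\Omega(x,x')).$$
This is a group with central subgroup $\mathbb Z^j$, and the commutator of $(x,z)$ and $(x',z')$ is $(0,2\Omega(x,x'))$. By the Bass–Guivarc'h formula, $H$ has growth degree $s(p-1)+2j$. For $\xi\in\mu$, write $a_i(\xi)=(\xi e_i,0)\in H$.

**The digraph.** Let $Z=\mathbb Z$ if $\delta=1$, and $Z=\mathbb Z/3s$ if $\delta=0$. Let $X$ have vertex set $Z\times H\times\{1,\dots,q/p\}$ and arcs
$$(i,h,c)\to(i+1,\ h\,a_i(\xi),\ c')\qquad(\xi\in\mu,\ c,c'\text{ arbitrary}).$$
All in- and out-valencies equal $q$. Since $|Z|\ge3$, there are no loops or opposite arcs. If $\delta=1$, the first coordinate is a height function.

The digraph $X$ has the following automorphisms.

* **(A)** The group $B=sZ\times H$ acts by $(t,g)(i,h,c)=(i+t,gh,c)$.
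* **(B)** The coordinate shift $e_i\mapsto e_{i+1}$ preserves $\Omega$, so it defines an automorphism $\sigma$ of $H$. This gives $(i,h,c)\mapsto(i+1,\sigma h,c)$.
* **(C)** The group $\mu^s$ acts on $R^s$ coordinatewise and preserves $\Omega$. So it acts on $H$ by automorphisms, and hence on $X$.
* **(D)** The sets $\{(i,h)\}\times\{1,\dots,q/p\}$ can each be permuted independently.

Take any $s$-arc. By (A) and (B), we may assume that it starts at a vertex $(0,1_H,c)$. Its steps then use elements $a_0(\xi_0),\dots,a_{s-1}(\xi_{s-1})$, and by (C) we may make every $\xi_i$ equal to $1$. Its $s+1$ vertices have distinct first coordinates, so by (D) we may make all their last coordinates equal to $1$. Thus $X$ is $s$-arc-transitive, and so is the component $\Gamma$ of $(0,1_H,1)$.

**Growth.** The group $B$ acts freely on $X$ with finitely many orbits. Hence the stabiliser $B_0\le B$ of the component $\Gamma$ acts freely on $\Gamma$ with finitely many orbits. As $B$ has growth degree $s(p-1)+2j+\delta$, it remains to show that $B_0$ has finite index in $B$.

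Following $s$-arcs from $(0,1_H,1)$ shows that $B_0$ contains
$$\bigl(s,\ ((\xi_0,\dots,\xi_{s-1}),0)\bigr)\qquad\text{for all }\xi_0,\dots,\xi_{s-1}\in\mu.$$
Project these elements to $B/\mathbb Z^j=sZ\times R^s$. Their sum is $(sp^s,0)$. Their differences generate $\{0\}\times(1-\zeta)R^s$, which contains $\{0\}\times pR^s$. So the image of $B_0$ in $B/\mathbb Z^j$ has finite index. Taking commutators, $B_0\cap\mathbb Z^j$ contains $2p^2\Omega(x,x')$ for all $x,x'\in R^s$, so it has finite index in $\mathbb Z^j$. Hence $B_0$ has finite index in $B$. ∎

When $q=p$, the automorphisms (D) are not needed, and the proofs of transitivity and growth also work for $Z=\mathbb Z/s$. Taking $q=p=2$ shows that $M_s$ is $s$-arc-transitive of growth degree $s$.

The *line digraph* $\mathcal L\Gamma$ has the arcs of $\Gamma$ as vertices, and arcs $(u,v)\to(v,w)$. Its use in this subject is standard (see, for example, [CPW]).

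**Lemma 8.** *Let $\Gamma$ be connected and sharply $s$-arc-transitive, where $s\ge2$, with in- and out-valency $q$ and growth degree $d$. Then $\mathcal L\Gamma$ is connected and sharply $(s-1)$-arc-transitive, with the same valencies and growth degree.*

*Proof.* The valencies are clear. Arcs sharing a vertex are at distance at most $2$ in $\mathcal L\Gamma$, and adjacent vertices of $\mathcal L\Gamma$ have adjacent heads. So $\mathcal L\Gamma$ is connected, and the head map is a $q$-to-one quasi-isometry onto $\Gamma$. The growth degrees therefore agree.

Two arcs have the same head exactly when they have the same out-neighbourhood in $\mathcal L\Gamma$. So an automorphism $\alpha$ of $\mathcal L\Gamma$ induces a permutation $g$ of $V$ with $\mathrm{head}(\alpha e)=g\,\mathrm{head}(e)$. The tail of $e$ is the head of any in-neighbour of $e$, so also $\mathrm{tail}(\alpha e)=g\,\mathrm{tail}(e)$. Thus the automorphisms of $\mathcal L\Gamma$ are exactly those induced by $\mathrm{Aut}(\Gamma)$. Finally, the $t$-arcs of $\mathcal L\Gamma$ correspond equivariantly to the $(t+1)$-arcs of $\Gamma$. ∎

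**Proof of Theorem 1.** Statement (2) implies (1) trivially, and (1) implies (3) by Proposition 6.

Assume (3), and put $s=\lfloor d/(p-1)\rfloor\ge k$. Write the remainder as
$$d-s(p-1)=2j+\delta,\qquad\delta\in\{0,1\}.$$
Then $0\le2j\le p-2$. Proposition 7 gives a connected $s$-arc-transitive digraph $\Gamma$ of valency $q$ and growth degree $d$. Since $2\le d<(s+1)(p-1)$, Proposition 6 shows that $\Gamma$ is not $(s+1)$-arc-transitive. By Lemma 8, the iterated line digraph $\mathcal L^{s-k}\Gamma$ satisfies (2).

With Property Z, Proposition 6 gives $d\ge k(p-1)+1$. Proposition 7 with $(s,j,\delta)=(k,0,1)$ attains equality. That example is not $(k+1)$-arc-transitive, again by Proposition 6. ∎

## 5. Proof of Theorem 2

Take $E$ and $f$ from Proposition 4. In case (a), Proposition 6 forces $\varepsilon=0$. So $d=k+\varepsilon$ in both cases, and inequality (2) gives $\dim E=k$. In particular $(\varphi,f)$ has finite fibres. Extend scalars to $\mathbb R$ and choose an inner product invariant under the finite group of linear parts. Then $G$ acts by isometries of Euclidean $k$-space.

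**Step 1: reflections.** Let $(v_0,\dots,v_k)$ be a $k$-arc. For $i<k$, the group $G_{v_0,\dots,v_i}$ fixes the affine span of $f(v_0),\dots,f(v_i)$ pointwise, but moves $f(v_{i+1})$. So $f(v_0),\dots,f(v_k)$ are affinely independent.

It follows that the stabiliser of any $(k-1)$-arc $\alpha=(v_0,\dots,v_{k-1})$ fixes a hyperplane pointwise and acts nontrivially. It therefore induces the group $\{1,r_\alpha\}$, where $r_\alpha$ is the reflection in that hyperplane. This group is transitive on $f(\mathrm{out}(v_{k-1}))$.

Hence $f(\mathrm{out}(v))$ consists of exactly two points, for every vertex $v$. Let $L(v)$ be the one-dimensional subspace spanned by their difference. The mirror of $r_\alpha$ is perpendicular to $L(v_{k-1})$.

**Step 2: orthogonality.** For $i<k-1$, the reflection $r_\alpha$ preserves the two-point set $f(\mathrm{out}(v_i))$ and fixes its member $f(v_{i+1})$. So both points lie on the mirror, as does $f(v_i)$. Every shorter arc extends backwards to a $(k-1)$-arc. We conclude that every $j$-arc $(v_0,\dots,v_j)$ with $1\le j\le k-1$ satisfies
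$$L(v_0)\perp L(v_j),\qquad f(v_1)-f(v_0)\perp L(v_j).$$

For a $k$-arc, the lines $L(v_1),\dots,L(v_{k-1})$ are thus pairwise perpendicular. Their common orthogonal complement is a line, and therefore
$$L(v_k)=L(v_0),\qquad f(v_1)-f(v_0)\in L(v_0).\tag{3}$$
(For $k=1$ this is trivial.)

The two points of $f(\mathrm{out}(v))$ lie on $f(v)+L(v)$, and they are equidistant from $f(v)$. By arc-transitivity this distance is independent of $v$. After rescaling, the two points are $f(v)\pm e$, where $e$ is a unit vector in $L(v)$.

**Step 3: coordinates.** For a vertex $v=v_0$, choose a $(k-1)$-arc starting at $v$ and put
$$\Phi(v)=(L(v_0),\dots,L(v_{k-1})).$$
This does not depend on the choice. Indeed, if we fix a $k$-arc $(v_{-k},\dots,v_0)$ ending at $v$, then (3) gives $L(v_i)=L(v_{i-k})$. By (3) again, moving along an arc shifts $\Phi$ cyclically.

By connectedness, there are an orthonormal basis $(e_i)_{i\in\mathbb Z/k}$ and a map $\iota:V\to\mathbb Z/k$, increasing by $1$ along arcs, with $L(v)=\mathbb Re_{\iota(v)}$. Normalise so that $f$, $\iota$ and $\varphi$ all vanish at some vertex. Then $f(V)\subseteq\mathbb Z^k$. In case (b), $\iota=\varphi\bmod k$.

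Put $\pi=(\iota,f)$ in case (a), and $\pi=(\varphi,f)$ in case (b). This is a digraph homomorphism to $Y_k(\mathbb Z/k)$ or $Y_k(\mathbb Z)$ respectively. By Step 2, it maps $\mathrm{out}(v)$ onto $\mathrm{out}(\pi(v))$.

It also maps $\mathrm{in}(v)$ onto $\mathrm{in}(\pi(v))$. To see this, take a $(k-1)$-arc $\alpha$ starting at $v$. The reflection $r_\alpha$ is induced by an element of $G_v$, and it interchanges the two points $f(v)\pm e_{\iota(v)-1}$. One of these lies in $f(\mathrm{in}(v))$, so both do.

Thus $\pi$ maps $\Gamma$ onto the vertices and arcs of the component of $(0,0)$. Its fibres are finite. They form a $G$-invariant partition, because $\pi(v)=\pi(w)$ exactly when $f$, $L$ and $\varphi$ each agree at $v$ and $w$. This proves (a).

For (b), define a map $P_k\to Y_k(\mathbb Z)$ by $(i,y)\mapsto(i,x)$, where
$$x_j=2y_j-\lceil(i-j)/k\rceil\qquad(0\le j<k).$$
This is an injective homomorphism fixing $(0,0)$. Both digraphs have in- and out-valency $2$, and $P_k$ is connected. So the map is an isomorphism onto the component of $(0,0)$. ∎

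## 6. Proof of Theorem 3

We use two further published results.

* **Benjamini–Finucane–Tessera** [BFT, Theorem 1]. Let $X_i$ be finite connected vertex-transitive graphs with $|X_i|\to\infty$ and $|X_i|=O((\operatorname{diam}X_i)^\nu)$. After rescaling to diameter $1$, a subsequence converges in the Gromov–Hausdorff sense to a torus $\mathbb R^t/\mathbb Z^t$ with the metric induced by a norm.
* **Tessera–Tointon** [TT, Corollary 1.5]. For every integer $\nu\ge1$ there is $c_\nu>0$ with the following property. If a connected locally finite vertex-transitive graph has a ball of some integer radius $r\ge1$ with fewer than $c_\nu r^\nu$ vertices, then it has polynomial growth of degree at most $\nu-1$.

Regard a digraph $\Gamma$ as a one-dimensional complex with one edge for each arc, and write $H_1(\Gamma)$ for its first integral homology group. In this section a *walk* may traverse arcs in either direction, and $|W|$ is its length. If $\Gamma$ is connected, every homology class is represented by a closed walk.

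**Lemma 9.** *For every $\nu\ge1$ there is $A\ge1$ with the following property. Let $\Gamma$ be a finite connected vertex-transitive digraph with diameter $D\ge A$ and $|V|\le D^\nu$. Then there is a nonzero homomorphism $w:H_1(\Gamma)\to\mathbb Z$ such that*
$$|w(W)|\le A|W|/D\qquad\text{for every closed walk }W.$$

*Proof.* Suppose not, and let $\Gamma_i$ be a counterexample for $A=i$, with diameter $D_i\ge i$. Pass to a subsequence whose rescalings converge to a torus $T=\mathbb R^t/\mathbb Z^t$. As $T$ has diameter $1$, we have $t\ge1$. There are $\eta_i\to0$ and maps $\psi_i:V\Gamma_i\to T$ with $\eta_i$-dense image such that
$$\bigl|d_T(\psi_iu,\psi_iv)-\operatorname{dist}(u,v)/D_i\bigr|\le\eta_i.$$
The first coordinate $T\to\mathbb R/\mathbb Z$ is $\kappa$-Lipschitz for some $\kappa>0$. Let $\theta$ be its composite with $\psi_i$, and put $n=\lfloor D_i/(16\kappa)\rfloor$. Take $i$ so large that $n\ge D_i/(32\kappa)$ and $\kappa\eta_i\le1/16$.

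If $\operatorname{dist}(u,v)\le n$, then $\theta(v)-\theta(u)$ has a unique representative $\Delta(u,v)\in[-1/8,1/8]$. For three vertices at pairwise distance at most $n$,
$$\Delta(u,v)+\Delta(v,v')=\Delta(u,v'),$$
because the two sides differ by an integer of absolute value at most $3/8$. Consequently, the sum of $\Delta$ over the steps of a walk of length at most $n$ equals $\Delta$ of its endpoints.

For a closed walk $W$, let $w(W)$ be the sum of $\Delta$ over its steps. This is an integer. As $\Delta$ is antisymmetric, $w$ defines a homomorphism on $H_1(\Gamma_i)$. Traverse $W$ exactly $n$ times and cut the result into $|W|$ walks of length $n$. This gives $n|w(W)|\le|W|/8$, and so
$$|w(W)|\le4\kappa|W|/D_i.$$

It remains to show that $w\ne0$. Fix an integer $M\ge16$, independent of $i$, so large that consecutive points $y_a=(a/M,0,\dots,0)\in T$, for $0\le a\le M$, are at distance at most $1/(64\kappa)$. Choose vertices $u_a$ with $d_T(\psi_iu_a,y_a)\le\eta_i$ and $u_M=u_0$. For large $i$,
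$$\operatorname{dist}(u_{a-1},u_a)\le D_i\Bigl(\frac1{64\kappa}+3\eta_i\Bigr)\le n,\qquad\Delta(u_{a-1},u_a)\ge\frac1M-2\kappa\eta_i>0.$$
Joining consecutive $u_a$ by shortest paths gives a closed walk on which $w$ is positive. So $\Gamma_i$ is not a counterexample for large $i\ge4\kappa$, a contradiction. ∎

**The upper bound.** Let $D=\operatorname{diam}\Gamma$, and take $A$ from Lemma 9. If $D<3A$ or $|V|>D^\nu$, the bound holds with $C_\nu=3A$. Otherwise let $w$ be given by that lemma. We pass to a cover to which all short cycles lift, a familiar device (compare [DJKK]).

Call a closed walk *short* if its length is less than $D/A$. Form the quotient of $H_1(\Gamma)$ by the subgroup generated by short closed walks, and let $\Lambda\cong\mathbb Z^b$ be this quotient modulo torsion. Write $[W]\in\Lambda$ for the class of a closed walk. The integer-valued map $w$ vanishes on short closed walks, so it factors through $\Lambda$. Hence $b\ge1$.

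Let $\widetilde\Gamma$ be the connected regular cover of $\Gamma$ corresponding to $\pi_1(\Gamma)\to\Lambda$, with the lifted orientation. A closed walk $W$ lifts to closed walks exactly when $[W]=0$. The digraph $\widetilde\Gamma$ has valency $q$. It has growth degree $b$, since its deck group $\Lambda$ acts freely with finitely many orbits.

The kernel of $H_1(\Gamma)\to\Lambda$ is invariant under $\mathrm{Aut}(\Gamma)$, so every automorphism of $\Gamma$ lifts. Given two $k$-arcs of $\widetilde\Gamma$, lift an automorphism taking the projection of the first to that of the second. Then compose with a deck transformation so that the initial vertices match. By uniqueness of path lifting, the first $k$-arc is mapped to the second. Thus $\widetilde\Gamma$ is $k$-arc-transitive.

*Case 1: $b\ge\nu$.* Put $r=\lfloor D/(3A)\rfloor\ge D/(6A)$. Since $2r<D/A$ and short closed walks lift to closed walks, a ball of radius $r$ in $\widetilde\Gamma$ projects injectively to $V$. By the Tessera–Tointon theorem, $|V|\ge c_\nu r^\nu$. Hence
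$$D\le6A\,c_\nu^{-1/\nu}|V|^{1/\nu}.$$

*Case 2: $b<\nu$.* Now $b<k(p-1)$, so Proposition 6 shows that $b=1$ and $\widetilde\Gamma$ has Property Z. Identify $\Lambda$ with $\mathbb Z$.

For a closed walk $W$ in $\Gamma$, let $h(W)$ be its number of forward steps minus its number of backward steps. This defines a homomorphism on $H_1(\Gamma)$. If $[W]=0$, then $W$ lifts to a closed walk, and Property Z gives $h(W)=0$. So there are integers $\alpha$ and $\beta\ne0$ such that
$$h(W)=\alpha[W],\qquad w(W)=\beta[W]$$
for all closed walks $W$.

Every directed cycle $W$ satisfies $|W|=h(W)=\alpha[W]$. Directed cycles exist, so $\alpha\neq0$ and $\alpha$ divides $m$. For any directed cycle $W$,
$$0<|[W]|\le|w(W)|\le\frac{A|W|}{D}\le\frac{Am}{D}\,|[W]|.$$
Therefore $D\le Am$. This proves the upper bound.

**Sharpness.** Use the construction of Proposition 7 with $(s,j,\delta)=(k,0,0)$, replacing $R$ by $R/tR$ for an integer $t\ge3$. The elements of $\mu$ remain distinct modulo $t$, and the automorphisms (A)–(D) are still defined. So the component $\Gamma$ is a finite connected $k$-arc-transitive digraph of valency $q$, with
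$$|V|\le3k\,(q/p)\,t^{k(p-1)}.$$
Adding each element of $\mu$ three times in each coordinate gives a closed directed walk of length $3kp$. Hence $m\le3kp$.

Write the coordinate $x_0\in R/tR$ in the basis $1,\zeta,\dots,\zeta^{p-2}$. The coefficient of $1$ changes by $0$ or $\pm1$ along each arc. It takes every value in $\mathbb Z/t$ along a directed walk that always uses $\xi=1$. Thus $\operatorname{diam}\Gamma\ge\lfloor t/2\rfloor$. As $t\to\infty$, we obtain arbitrarily large digraphs of bounded period whose diameter is at least a constant multiple of $|V|^{1/(k(p-1))}$. ∎
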